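\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\pr}{\noindent{\bf Proof.}\ }
\newcommand{\EndProof}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\G}{\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\tr}{\operatorname{tr}}

\title{On the diregularity of digraphs of defect or excess two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A digraph of maximum out-degree $d$ and diameter $k$ has at most $1+d+\dots+d^k$ vertices, and a $k$-geodetic digraph of minimum out-degree $d$ has at least that many. The amount by which a digraph misses this {\it Moore bound} is called its {\it defect} in the first case and its {\it excess} in the second.

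\noindent For $d\ge2$ and $k\ge3$ it is now known that neither quantity can be $0$ or $1$, so the first open value is $2$. Digraphs of defect or excess two are easily seen to be out-regular, but their in-regularity had been established only for $d=2$.

\noindent We prove the conjecture that all digraphs of defect two with $d\ge2$ and $k\ge3$ are diregular, and we prove the same statement for excess two. For any defect or excess $\epsilon$ with $2\le\epsilon\le d$, we show that the total surplus of the in-degrees over $d$ lies within $4\epsilon(\epsilon-1)$ of a multiple of $d$, and is either $0$ or at least $d$.
\end{abstract}

\section{Introduction}

In a network with one-way links, it is desirable that each node has few outgoing links and can still reach all other nodes in few steps. How many nodes such a network can have is the subject of the following problem, surveyed in \cite{MS13}.

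\begin{itemize}
\item[] {\it Degree/diameter problem for digraphs}: For $d\ge2$ and $k\ge2$, determine the largest order of a digraph with all out-degrees at most $d$ and diameter at most $k$.
\end{itemize}

Counting the walks that leave a vertex shows that this order is at most the {\it Moore bound}
\[
M_k=1+d+\dots+d^k .
\]
Such a digraph of order $M_k-\epsilon$ is a {\it $(d,k,-\epsilon)$-digraph}, and $\epsilon$ is its {\it defect}.

There is a dual problem \cite{Sil15}. A digraph is {\it $k$-geodetic} if for all vertices $u,v$ there is at most one walk of length at most $k$ from $u$ to $v$, the walk of length $0$ included. If all its out-degrees are at least $d$, then its order is $M_k+\epsilon$ for some $\epsilon\ge0$. It is then a {\it $(d,k,+\epsilon)$-digraph}, and $\epsilon$ is its {\it excess}.

Neither problem places any condition on in-degrees. On the other hand, the usual tools for digraphs near the Moore bound require {\it diregularity}, that is, that all in-degrees and out-degrees equal $d$. For defect one this was proved by Miller, Gimbert, \v{S}ir\'a\v{n} and Slamin \cite{MGSS00}. The next case is the following conjecture; see \cite{SBM00,DMIR07} and the discussion of diregularity in \cite{MS13}.

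\begin{quote}
{\it Every $(d,k,-2)$-digraph with $d\ge2$ and $k\ge3$ is diregular.}
\end{quote}

In this paper we prove this conjecture, together with its counterpart for $(d,k,+2)$-digraphs (Theorem \ref{theo:Main}). We also restrict the in-degrees of all digraphs with $k\ge3$ whose defect or excess is at most $d$ (Theorem \ref{theo:Irregularity}).

The proof starts from an exact count of the walks entering a vertex, which leaves only three possible amounts of irregularity. Two of them force too many closed walks of length $k$. In the third case some vertices share their out-neighbourhood, and identifying them gives a weighted analogue of a digraph of defect or excess one. To exclude it we use the recent proof by Kaur and Kumar \cite{KK26} of Gimbert's cyclotomic conjecture.

We do not decide whether diregular digraphs of defect or excess two exist for $k\ge3$. The case $k=2$, in which the statement about defect is false, is discussed in Section \ref{sub:Two}.

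\section{Notation and Terminology}

Digraphs are finite and have no loops or parallel arcs. We write $V$ for the vertex set, $n$ for the order and $A$ for the adjacency matrix of a digraph $\G$. An arc from $u$ to $v$ is written $u\to v$, and $d^-(v)$ is the in-degree of $v$. For $j\ge0$ we put $M_j=1+d+\dots+d^j$, so that $M_{j+1}=dM_j+1$. We use the polynomials
\[
p(t)=1+t+\dots+t^k,\qquad q(t)=\frac{p(d)-p(t)}{d-t}=\sum_{j=0}^{k-1}M_{k-1-j}\,t^j ,
\]
and we write $\Phi_N$ for the $N$-th cyclotomic polynomial.

The all-ones column vector is $\one$, the all-ones row vector is $\jj$, and $J=\one\jj$. All other vectors are row vectors, and $e_u$ is the unit vector of the vertex $u$. Thus $\one x$ is the matrix all of whose rows equal $x$. The sum of the absolute values of the entries of $x$ is $\|x\|$.

A square matrix with constant row sums induces a linear map on the space of column vectors modulo $\one$. We call the eigenvalues of this map, listed with multiplicity, the {\it non-trivial eigenvalues} of the matrix. A matrix of the form $\one x$ induces the zero map.

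\section{Known results on digraphs of defect or excess at most 2}
\label{sec:Known}

No digraph with $d\ge2$ and $k\ge2$ attains the Moore bound \cite{PZ74,BT80}. Digraphs of defect one and diameter two exist for every $d$ and were classified by Gimbert \cite{Gim01}. For $k\ge3$, Conde et al.\ \cite{CGGMM14} reduced the non-existence of digraphs of defect one to a conjecture of Gimbert on the polynomials
\[
F_N(t)=\Phi_N(p(t)),
\]
and Kaur and Kumar proved that conjecture. We need their result in the following form.

\begin{theorem}[\cite{Gim99} for $N=2$; \cite{KK26} for $N>2$]
\label{theo:Cyclotomic}
Let $k\ge2$. The polynomial $F_2$ is irreducible over $\mathbb Q$. For $N>2$, the polynomial $F_N$ is reducible over $\mathbb Q$ if and only if either $k$ is even and $N\mid k+2$, or $k$ is odd, $N$ is even and $N\mid 2(k+2)$. In these cases it has exactly two irreducible factors.
\end{theorem}

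In the reducible cases, let $\zeta$ be a primitive $N$-th root of unity and put $\xi=-\zeta^{-1}$. Then $\xi^{k+2}=1$ and $p(\xi)=(\xi^{-1}-1)/(\xi-1)=\zeta$. So one of the two factors is $\Phi_r$ for some divisor $r>2$ of $k+2$.

Excess one was settled in a series of papers ending with that of Filipovski, Messegu\'e, Miret and Tuite.

\begin{theorem}[\cite{Sil15,MMS18,Tui24,FMMT25}]
\label{theo:ExcessOne}
There is no $(d,k,+1)$-digraph with $d\ge2$ and $k\ge2$.
\end{theorem}

For $\epsilon=2$ much less is known. Digraphs of defect two with $d=2$ and $k\ge3$ are diregular (see \cite{SBM00}), and in fact do not exist \cite{MS01}. For general $d$, Dafik, Miller, Iliopoulos and Ryj\'a\v{c}ek \cite{DMIR07} proved a weaker property, which they call almost diregularity. Tuite proved that $(2,k,+2)$-digraphs are diregular \cite{Tui19}. For $k=2$ and general $d$, he showed that the irregularity (defined below) of a non-diregular digraph of excess two takes one of at most seven values \cite{Tui26}.

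Non-diregular $(d,2,-2)$-digraphs exist for every $d\ge2$, by a well-known vertex deletion. The Kautz digraph of diameter two has as vertices the ordered pairs $ab$ of distinct symbols from a set of size $d+1$, with arcs $ab\to bc$. Choose distinct symbols $a,b,c$, delete the vertex $ab$, and redirect to $cb$ the arcs that entered it. As $ab$ and $cb$ have the same out-neighbours, the diameter is still two. The new digraph has $M_2-2$ vertices, and $cb$ has in-degree $2d$.

\section{Preliminary Results}

In Sections 4 and 5, $\G$ is a $(d,k,-\epsilon)$-digraph or a $(d,k,+\epsilon)$-digraph with
\[
k\ge3\qquad\text{and}\qquad 2\le\epsilon\le d .
\]
We treat both cases together by setting $\sigma=1$ for defect and $\sigma=-1$ for excess. Thus $n=M_k-\sigma\epsilon$. The first proposition is standard.

\begin{proposition}
\label{prop:Basic}
All out-degrees of $\G$ equal $d$, and $\G$ is $(k-1)$-geodetic. Moreover,
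\begin{equation}\label{eq:Moore}
p(A)=J+\sigma B,
\end{equation}
where $B$ is a non-negative integer matrix with all row sums $\epsilon$.
\end{proposition}

\pr Note that $M_{k-1}>\epsilon$. If $\sigma=1$, a vertex of out-degree less than $d$ would reach at most $M_k-M_{k-1}<n$ vertices within $k$ steps. If $\sigma=-1$, a vertex of out-degree greater than $d$ would reach at least $M_k+M_{k-1}>n$ vertices. So all out-degrees are $d$, and the rows of $p(A)$ sum to $M_k$. The entries of $p(A)$ are at least $1$ if $\sigma=1$ and at most $1$ if $\sigma=-1$, which gives (\ref{eq:Moore}).

If $\sigma=1$ and there were two walks of length at most $k-1$ from $u$ to $v$, then row $u$ of $B$ would be positive at $v$ and at the $d$ out-neighbours of $v$. This is impossible, since $\epsilon\le d$. If $\sigma=-1$, then $\G$ is $k$-geodetic by definition. \EndProof

Row $u$ of $B$ lists what are called the {\it repeats} of $u$ when $\sigma=1$, and the {\it outliers} of $u$ when $\sigma=-1$. Since $\G$ has no closed walk of length between $1$ and $k-1$, equation (\ref{eq:Moore}) gives
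\begin{equation}\label{eq:Traces}
\tr A^j=0\quad(1\le j\le k-1),\qquad \tr A^k=\sigma\tr B .
\end{equation}

The vector of in-degrees is $\jj A$. Write
\[
\sigma(\jj A-d\,\jj)=x-y,
\]
where $x$ and $y$ are non-negative integer vectors with disjoint supports $X$ and $Y$. The average in-degree is $d$, so $\|x\|=\|y\|$. We call
\[
s=\|x\|=\|y\|=\frac12\sum_{v\in V}|d^-(v)-d|
\]
the {\it irregularity} of $\G$. It vanishes exactly when $\G$ is diregular.

The next lemma is a matrix form of the known relations between neighbourhoods and repeats or outliers; see \cite{BMPZ95,MGSS00,Tui26}.

\begin{lemma}[Neighbourhood Lemma]
\label{lemm:Neighbourhood}
There is a non-negative integer matrix $L$, with all row sums $\epsilon d-s$, such that
\[
AB=L+\one x\qquad\text{and}\qquad BA=L+\one y .
\]
In particular, $s\le\epsilon d$.
\end{lemma}

\pr As $A$ commutes with $p(A)$, we have $\sigma(AB-BA)=JA-AJ=\sigma\one(x-y)$. So we may define $L=AB-\one x=BA-\one y$. The first expression is non-negative in the columns outside $X$, and the second in the columns outside $Y$. Every column is of one of these kinds. \EndProof

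We now count the walks that enter a vertex, as is done for $k=2$ in \cite{Tui26}. Put
\[
b=\jj B\qquad\text{and}\qquad \eta=xA-dy .
\]
The entries of $\eta$ sum to zero.

\begin{lemma}[Column Sum Lemma]
\label{lemm:Column}
The vector $b$ of column sums of $B$ satisfies
\begin{align}
b&=\epsilon\,\jj+(x-y)\,q(A),\label{eq:Col1}\\
d\,b&=(\epsilon d-s)\,\jj+M_k\,x-\sigma xB+\eta\,q(A).\label{eq:Col2}
\end{align}
\end{lemma}

\pr We have $(A-dI)q(A)=p(A)-M_kI$. Hence
\[
\sigma(x-y)q(A)=\jj\,(J+\sigma B-M_kI)=(n-M_k)\jj+\sigma b=\sigma(b-\epsilon\,\jj),
\]
which is (\ref{eq:Col1}). For (\ref{eq:Col2}), multiply (\ref{eq:Col1}) by $d$ and use
\[
d(x-y)=x(dI-A)+\eta,\qquad x(dI-A)q(A)=M_k\,x-s\,\jj-\sigma xB .
\]
\EndProof

\begin{corollary}
\label{cor:Divides}
If $\eta=0$ and $s\le2d$, then $d$ divides $s$.
\end{corollary}

\pr The supports of $x$ and $xB$ together contain at most $(\epsilon+1)s\le2d(d+1)$ vertices, and $2d(d+1)<d^3+d^2+1\le n$. At a vertex $v$ outside both supports, (\ref{eq:Col2}) reads $db_v=\epsilon d-s$. \EndProof

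Successive coefficients of $q$ decrease by a factor greater than $d$. Because $b\ge0$, a negative leading term in (\ref{eq:Col1}) must therefore be cancelled almost entirely by the next term. The following lemma makes this precise.

\begin{lemma}[Balancing Lemma]
\label{lemm:Balancing}
We have $\|\eta\|\le2\epsilon(\epsilon-1)d$. If $s\le2d-\epsilon$, then $\eta=0$.
\end{lemma}

\pr Suppose that $\eta_w=-r<0$. Then $w\in Y$, so $y_w\ge1$ and $x_w=0$. Put $a=(xA)_w=dy_w-r$. Since $\G$ is $(k-1)$-geodetic,
\[
\sum_{j=1}^{k-1}(xA^j)_w\le s .
\]
In coordinate $w$ of (\ref{eq:Col1}) we drop the non-positive terms coming from $yA^j$ with $j\ge1$, and obtain
\[
0\le b_w\le\epsilon-M_{k-1}y_w+M_{k-2}\,a+M_{k-3}(s-a).
\]
As $M_{k-1}y_w-M_{k-2}\,a=rM_{k-2}+y_w$, it follows that
\begin{equation}\label{eq:Balance}
rM_{k-2}\le\epsilon-1+M_{k-3}(s-a).
\end{equation}

By Lemma \ref{lemm:Neighbourhood}, $s\le\epsilon d$, so the right-hand side of (\ref{eq:Balance}) is less than $\epsilon(1+dM_{k-3})=\epsilon M_{k-2}$. Thus $r\le\epsilon-1$. The vector $\eta$ has sum zero and at most $|Y|\le\epsilon d$ negative entries, which proves the first assertion.

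Now let $s\le2d-\epsilon$. Since $a\ge d-r$, we have $s-a\le d-\epsilon+r$. Substituting this and $M_{k-2}=dM_{k-3}+1$ in (\ref{eq:Balance}) gives
\[
M_{k-3}\big((r-1)(d-1)+\epsilon-1\big)\le\epsilon-1-r .
\]
The left-hand side is at least $\epsilon-1$, a contradiction. So $\eta$ has no negative entry, and hence $\eta=0$. \EndProof

\subsection{Power sums of eigenvalues}

We isolate the consequence of Theorem \ref{theo:Cyclotomic} that we need. The comparison of power sums used for $k\ne4$ follows Conde et al.\ \cite{CGGMM14}.

\begin{lemma}[Power Sum Lemma]
\label{lemm:PowerSum}
Let $\chi\in\mathbb Z[t]$ be monic, with roots $\theta_i$ listed with multiplicity. Suppose that every $p(\theta_i)$ is a root of unity, and that $\sum_i\theta_i^j=-d^j$ for $1\le j\le k-1$. Then
\begin{itemize}
\item[$(i)$] $k=4$;
\item[$(ii)$] some $p(\theta_i)$ has order divisible by $3$; and
\item[$(iii)$] $p(\theta_i)\ne1$ for at most $\frac23(d^3+3d^2+2d)$ values of $i$.
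\end{itemize}
\end{lemma}

\pr Each irreducible factor of $\chi$ divides some $F_N$. The factors of $F_1$ are $t$ and the $\Phi_r$ with $r\mid k$ and $r>1$. By Theorem \ref{theo:Cyclotomic} and the remark after it, an irreducible factor of $F_N$ with $N\ge2$ is $F_N$, $\Phi_r$ or $F_N/\Phi_r$, where $r\mid k+2$ and $r>2$. Collecting factors, we get
\[
\chi=t^{\nu}\prod_{N\ge2}F_N^{\alpha_N}\prod_{r}\Phi_r^{\nu_r},
\]
where $r$ runs over the integers greater than $1$ that divide $k$ or $k+2$. The exponents are integers, and $\nu_r\ge0$ when $r\mid k$.

By Newton's identities, for $1\le j\le k-1$ the sum of the $j$-th powers of the roots of $p(t)-\zeta$ does not depend on $\zeta$. Taking $\zeta=0$ shows that it equals $-1$. Let $\alpha=\sum_N\alpha_N\deg\Phi_N$, and let $c_r(j)$ be the sum of the $j$-th powers of the roots of $\Phi_r$. Then
\begin{equation}\label{eq:Power}
d^j=\alpha-\sum_r\nu_r\,c_r(j)\qquad(1\le j\le k-1).
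\end{equation}

If $j$ is coprime to $k(k+2)$, then $c_r(j)=c_r(1)$ for all our $r$. Since $d^j\ne d$ for $j>1$, there can be no such $j$ with $1<j<k$. For odd $k$, however, we may take $j=2$. For even $k\ge6$, Bertrand's postulate provides a prime $j$ with $k/2+1<j<k$, and this prime divides neither $k$ nor $k+2$. This proves $(i)$.

For $k=4$ the equations (\ref{eq:Power}) are
\begin{align*}
d&=\alpha+\nu_2+\nu_3-\nu_6,\\
d^2&=\alpha-\nu_2+\nu_3+2\nu_4+\nu_6,\\
d^3&=\alpha+\nu_2-2\nu_3+2\nu_6 .
\end{align*}
So $3(\nu_6-\nu_3)=d^3-d\ne0$. Only factors of $F_3$ and $F_6$ contribute to $\nu_3$ and $\nu_6$, and $(ii)$ follows.

The roots with $p(\theta_i)=1$ are those of $t^\nu\Phi_2^{\nu_2}\Phi_4^{\nu_4}$. The number of the remaining roots is therefore $D=4\alpha+2\nu_3+2\nu_6$. The three equations give $d^3+3d^2+2d=\frac32D+6\nu_4$. As $\nu_4\ge0$, this proves $(iii)$. \EndProof

\section{Main results}

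\subsection{The irregularity of digraphs of small defect or excess}

\begin{theorem}
\label{theo:Irregularity}
Let $\G$ be a $(d,k,-\epsilon)$-digraph or a $(d,k,+\epsilon)$-digraph with $k\ge3$ and $2\le\epsilon\le d$, and let $s$ be its irregularity.
\begin{itemize}
\item[$(i)$] The distance from $s$ to the nearest multiple of $d$ is at most $4\epsilon(\epsilon-1)$.
\item[$(ii)$] If $0<s\le2d-\epsilon$, then $s=d$, the vector $y$ is the characteristic vector of $Y$, and every vertex of $X$ has out-neighbourhood $Y$.
\end{itemize}
\end{theorem}

\pr $(i)$ We may assume that $d>8\epsilon(\epsilon-1)$, as otherwise there is nothing to prove. Then $d>4\epsilon^2$. Let $Z$ be the union of the supports of $x$, of $xB$, and of $\eta A^j$ for $0\le j\le k-2$. These are integer vectors, and $\|\eta A^j\|\le d^j\|\eta\|$. By the Balancing Lemma,
\[
|Z|\le(\epsilon+1)s+M_{k-2}\|\eta\|\le\epsilon d(d+1)+2\epsilon(\epsilon-1)dM_{k-2}\le(2\epsilon^2-\epsilon)M_{k-1}.
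\]
Since $n\ge M_k-\epsilon\ge(d-\epsilon)M_{k-1}$, at least $(d-2\epsilon^2)M_{k-1}\ge d^k/2$ vertices lie outside $Z$. Also $\|\eta A^{k-1}\|\le2\epsilon(\epsilon-1)d^k$. Hence some $v\notin Z$ has $|(\eta A^{k-1})_v|\le4\epsilon(\epsilon-1)$. At this vertex (\ref{eq:Col2}) reads
\[
db_v=\epsilon d-s+(\eta A^{k-1})_v ,
\]
and $(i)$ follows.

$(ii)$ By the Balancing Lemma $xA=dy$, and by Corollary \ref{cor:Divides} $s=d$. For $w\in Y$ we now have $d\le dy_w=(xA)_w\le\|x\|=d$. So $y_w=1$, and every vertex of $X$ sends an arc to $w$. Hence $|Y|=d$, and $Y$ is the whole out-neighbourhood of each vertex of $X$. \EndProof

From here on $\epsilon=2$. By Lemma \ref{lemm:Neighbourhood} and Theorem \ref{theo:Irregularity}$(ii)$, if $\G$ is not diregular then $s\in\{d,\,2d-1,\,2d\}$.

\subsection{Non-existence of digraphs with $\epsilon=2$ and irregularity $2d-1$ or $2d$}

\begin{proposition}
\label{prop:Large}
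If $\epsilon=2$, then $s\notin\{2d-1,2d\}$.
\end{proposition}

\pr Suppose that $s\in\{2d-1,2d\}$. Let $L$ be the matrix of the Neighbourhood Lemma, whose row sums are now $1$ or $0$, and let $\Lambda$ be the set of vertices indexing its non-zero columns.

\medskip
{\bf Claim 1.} All rows of $LA$ are equal, and all rows of $AL$ are equal.

{\bf Proof of Claim 1.} If $s=2d$ then $L=0$. Let $s=2d-1$, so that each row of $L$ is a unit vector. By Corollary \ref{cor:Divides}, $\eta\ne0$, and so $\eta_w<0$ for some $w$. Computing $ABA$ in two ways gives $A(L+\one y)=(L+\one x)A$, that is,
\begin{equation}\label{eq:AL}
AL-LA=\one\eta .
\end{equation}
Thus column $w$ of $LA$ is positive, which means that every vertex of $\Lambda$ sends an arc to $w$. As $\G$ is $2$-geodetic, no arc joins two vertices of $\Lambda$. So $LA$ vanishes in the columns indexed by $\Lambda$, while $AL$ vanishes in all other columns. By (\ref{eq:AL}), each row of $AL$ is the positive part of $\eta$, and each row of $LA$ is its negative part. \EndProof

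{\bf Claim 2.} $\tr A^k\le3d-1$.

{\bf Proof of Claim 2.} By (\ref{eq:Traces}) we may assume $\sigma=1$, and we must bound $\tr B$. Every vertex then has an in-neighbour, so the columns of $AL$ indexed by $\Lambda$ are non-zero. The rows of $AL$ are equal and have sum at most $d$, whence $|\Lambda|\le d$. For a vertex $v$ and an arc $u\to v$ we have $B_{vv}\le(AB)_{uv}=x_v+L_{uv}$. Here $L_{uv}\le1$, and $L_{uv}=0$ unless $v\in\Lambda$. So $\tr B\le s+|\Lambda|$. This is $2d$ if $s=2d$, and at most $3d-1$ if $s=2d-1$. \EndProof

By Claim 1, all rows of
\[
p(A)A^2=JA^2+\sigma(LA+\one yA)
\]
are equal. Hence every non-trivial eigenvalue $\theta$ of $A$ satisfies $\theta^2p(\theta)=0$. So $\theta=0$ or $\theta^{k+1}=1$, and in both cases $\theta^k=\overline\theta$. The non-trivial eigenvalues sum to $-d$ by (\ref{eq:Traces}). Therefore
\[
\tr A^k=d^k-d\ge d(d^2-1)\ge3d,
\]
contradicting Claim 2. \EndProof

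\subsection{Non-existence of digraphs with $\epsilon=2$ and irregularity $d$}

Suppose now that $\epsilon=2$ and $s=d$. Then $\eta=0$, and by Theorem \ref{theo:Irregularity}$(ii)$ all vertices of $X$ have out-neighbourhood $Y$. We identify them to a single vertex $z$; identifications of this kind were also used in \cite{Tui19}. Call the resulting digraph $\bar\G$ and its adjacency matrix $\bar A$.

No loop arises, since $X\cap Y=\emptyset$. No vertex has two out-neighbours in $X$, since $\G$ is $2$-geodetic. So all out-degrees of $\bar\G$ equal $d$. Put
\[
m=|X|+\sigma ,
\]
and note that $0\le m\le d+1$.

\begin{lemma}[Contraction Lemma]
\label{lemm:Contraction}
Suppose that $m\ge1$. Then $\tr\bar A^j=0$ for $1\le j\le k-1$, and $\bar\G$ has an automorphism $\rho$ whose permutation matrix $P$, given by $e_uP=e_{\rho(u)}$, satisfies
\begin{equation}\label{eq:Weighted}
p(\bar A)=J+(m-1)\one e_z+\sigma P .
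\end{equation}
If $m\ge2$, then $\rho(z)=z$.
\end{lemma}

\pr Let $C$ be the $V\times V(\bar\G)$ matrix whose row $u$ is the unit vector of the image of $u$ in $\bar\G$. The rows of $A$ indexed by $X$ are equal, so $A=CA'$ for some matrix $A'$, and $\bar A=A'C$. Hence $AC=C\bar A$ and $\tr\bar A^j=\tr A^j$ for $j\ge1$. With (\ref{eq:Traces}), this gives the assertion on traces.

Define $\bar B$ by
\[
p(\bar A)=J+(|X|-1)\one e_z+\sigma\bar B .
\]
Multiplying (\ref{eq:Moore}) on the right by $C$ shows that $BC=C\bar B$. So $\bar B$ is a non-negative integer matrix with row sums $2$. Put $P=\bar B-\one e_z$. Then (\ref{eq:Weighted}) holds, the rows of $P$ sum to $1$, and the entries in column $z$ belong to $\{-1,0,1\}$. It remains to prove that $P$ is a permutation matrix that commutes with $\bar A$, and that it fixes $z$ if $m\ge2$.

\medskip
{\bf Claim 1.} $\bar AP=P\bar A$.

{\bf Proof of Claim 1.} We have $xC=de_z$ and $yC=e_z\bar A$. Multiply $AB-BA=\one(x-y)$ on the right by $C$. As $C$ has independent columns, we get
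\[
\bar A\bar B-\bar B\bar A=d\,\one e_z-\one e_z\bar A=\bar A(\one e_z)-(\one e_z)\bar A .
\]
\EndProof

{\bf Claim 2.} For $v\ne z$, column $v$ of $P$ has exactly one non-zero entry, and this entry is $1$. If $m\ge2$, it is not in row $z$.

{\bf Proof of Claim 2.} The column is non-negative. We have $B_{uv}=P_{zv}$ for $u\in X$, and $B_{uv}=P_{uv}$ for $u\notin X$. Hence $(xB)_v=dP_{zv}$, and (\ref{eq:Col2}) gives $b_v=1-\sigma P_{zv}$. On the other hand, $b_v=|X|P_{zv}+\sum_{u\ne z}P_{uv}$. Therefore
\[
mP_{zv}+\sum_{u\ne z}P_{uv}=1 ,
\]
and the claim follows because $m\ge1$. \EndProof

For $w\in Y$, let $w^*$ be the unique vertex of $\bar\G$ with $P_{w^*w}=1$.

\medskip
{\bf Claim 3.} The $d$ vertices $w^*$, for $w\in Y$, are distinct.

{\bf Proof of Claim 3.} Suppose that $u=v^*=w^*$ for distinct $v,w\in Y$. Then $e_uP=e_v+e_w-e_z$. The set $Y$ is an out-neighbourhood in the $2$-geodetic digraph $\G$, so it spans no arc. Thus $(P\bar A)_{uw}=-\bar A_{zw}=-1$. But $(\bar AP)_{uw}\ge0$ by Claim 2, contradicting Claim 1. \EndProof

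Suppose that $P_{uz}=1$. Then $e_uP=e_z$, and for every $w\in Y$ we have
\[
\bar A_{uw^*}=(\bar AP)_{uw}=(P\bar A)_{uw}=\bar A_{zw}=1 .
\]
By Claim 3 this determines all the out-neighbours of $u$. If a second vertex $u'$ had $P_{u'z}=1$, then rows $u$ and $u'$ would agree both in $\bar A$ and in $P$. Subtracting these rows in (\ref{eq:Weighted}) would give $e_u-e_{u'}=0$, which is absurd.

So column $z$ of $P$ has at most one positive entry. The rows of $P$ sum to $1$, and so do all its other columns; hence column $z$ sums to $1$ as well. It therefore has no negative entry, and $P$ is a permutation matrix. By Claim 1 it represents an automorphism $\rho$, and by Claim 2 we have $\rho(z)=z$ if $m\ge2$. \EndProof

\begin{proposition}
\label{prop:Medium}
If $\epsilon=2$, then $s\ne d$.
\end{proposition}

\pr Suppose that $s=d$.

If $m=0$, then $\sigma=-1$ and $X$ consists of a single vertex, of in-degree $d-s=0$. Deleting it leaves a $(d,k,+1)$-digraph. If $m=1$, then $\sigma=-1$ and $|X|=2$, and (\ref{eq:Weighted}) reads $p(\bar A)=J-P$. So $\bar\G$ is a $(d,k,+1)$-digraph. Both cases contradict Theorem \ref{theo:ExcessOne}.

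Let $m\ge2$, and let $\theta_i$ be the non-trivial eigenvalues of $\bar A$. They are the roots of the monic integer polynomial $\det(tI-\bar A)/(t-d)$. By (\ref{eq:Weighted}), the numbers $\sigma p(\theta_i)$ are the non-trivial eigenvalues of $P$, so they are roots of unity. By the Contraction Lemma, $\sum_i\theta_i^j=-d^j$ for $1\le j\le k-1$. The Power Sum Lemma now shows that $k=4$ and that $3$ divides the order of $\rho$. Let $\tau$ be a power of $\rho$ of order $3$.

The automorphism $\tau$ fixes $z$, and by (\ref{eq:Weighted}) every vertex can be reached from $z$. Since $\tau$ is not the identity, there is an arc $u\to v$ of $\bar\G$ with $\tau(u)=u$ and $\tau(v)\ne v$. Then $v$, $\tau(v)$ and $\tau^2(v)$ are distinct out-neighbours of $u$. Consider the $3M_3$ walks of lengths $1$ to $4$ that start at $u$ and go first to one of these three vertices.

By (\ref{eq:Weighted}), at most $(m+1)+2\le d+4$ of these walks end in $\{z,\rho(u)\}$. Each of the others is the only walk of length at most $4$ from $u$ to its end. These ends are therefore distinct. None of them is fixed by $\tau$, for otherwise $\tau$ would map the walk to a second walk with the same ends. So $\tau$ moves at least
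\[
3M_3-d-4=3d^3+3d^2+2d-1
\]
vertices.

Each $3$-cycle of $\tau$ gives its permutation matrix two non-real eigenvalues. As this matrix is a power of $P$, the matrix $P$ has at least $\frac23(3d^3+3d^2+2d-1)$ non-real eigenvalues. So $p(\theta_i)\ne1$ for at least that many values of $i$, contradicting part $(iii)$ of the Power Sum Lemma. \EndProof

Theorem \ref{theo:Irregularity} and Propositions \ref{prop:Large} and \ref{prop:Medium} leave only $s=0$ when $\epsilon=2$. We have proved the following.

\begin{theorem}
\label{theo:Main}
For $d\ge2$ and $k\ge3$, every $(d,k,-2)$-digraph and every $(d,k,+2)$-digraph is diregular. \hfill$\Box$
\end{theorem}

\section{Conclusions}

For $d\ge2$ and $k\ge3$ we have obtained the following information on in-degrees.

\begin{description}
\item[Defect or excess two.] Every vertex has in-degree $d$.
\item[Defect or excess $\epsilon$, with $3\le\epsilon\le d$.] The irregularity is $0$, or $d$, or greater than $2d-\epsilon$. It is at most $\epsilon d$, and it lies within $4\epsilon(\epsilon-1)$ of a multiple of $d$.
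\end{description}

Setting $x=y=0$ in Lemmas \ref{lemm:Neighbourhood} and \ref{lemm:Column} shows that the standard tools for diregular digraphs are available whenever $\epsilon=2$.

\begin{corollary}
Let $\G$ be a $(d,k,-2)$-digraph or a $(d,k,+2)$-digraph with $d\ge2$ and $k\ge3$. Then $AB=BA$, and every vertex occurs exactly twice as a repeat or as an outlier, respectively. Reversing all arcs of $\G$ gives a digraph with the same parameters. \hfill$\Box$
\end{corollary}

\subsection{The case $k=2$}
\label{sub:Two}

The example in Section \ref{sec:Known} shows that Theorem \ref{theo:Main} does not extend to defect two and diameter two. For $(d,2,+2)$-digraphs the question of diregularity remains open. Our argument fails there at the Balancing Lemma. When $k=2$ the coefficient of $t$ in $q(t)$ is only $1$, so the term $\epsilon\,\jj$ in (\ref{eq:Col1}) can compensate for a negative entry of $\eta$.

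\subsection{Remarks on larger defect and excess}

For $\epsilon=2$, the Contraction Lemma replaces $B$ by a permutation matrix, and the eigenvalues of a permutation matrix are roots of unity. For $\epsilon\ge3$ the same step would produce a matrix with row sums $\epsilon-1\ge2$, to which Theorem \ref{theo:Cyclotomic} does not apply. The same obstacle arises for diregular digraphs of defect or excess two. We nevertheless expect the following.

\begin{conjecture}
For all $k\ge3$ and $\epsilon\ge3$, every $(d,k,-\epsilon)$-digraph and every $(d,k,+\epsilon)$-digraph with $d$ sufficiently large is diregular.
\end{conjecture}

\end{document}
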